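\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{One missing prime makes slow runners lonely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lonely runner conjecture was recently proved for $n$ speeds up to $(2+\varepsilon)n$, with $\varepsilon$ small and $n$ large. We extend the range to $Kn$, for every $K<3$, provided that at least one prime close to $2n$ is not a speed. This condition is automatic in the known range. We also prove an explicit inequality, valid for every $n$, which gives an unconditional approximate form of the conjecture for speeds up to $2.45n$.
\end{abstract}
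\maketitle

\section{Introduction}

Let $V$ be a set of $n$ positive integers, which we call \emph{speeds}, and let $\Vert x\Vert$ be the distance from $x$ to the nearest integer. The \emph{loneliness} of $V$ is
\[
\kappa(V):=\max_{t\in\mathbb{R}}\ \min_{v\in V}\Vert tv\Vert .
\]
The lonely runner conjecture of Wills \cite{Wi} and Cusick \cite{Cu} asserts that
\begin{equation}\label{LRC}
\kappa(V)\geqslant \frac{1}{n+1}.
\end{equation}
See \cite{PS} for a survey. Sets attaining equality are called \emph{tight}. Examples are $[n]:=\{1,\dots,n\}$, its dilates such as $2\cdot[n]$, and certain sets, found by Goddyn and Wong \cite{GW}, in which a few elements of $[n]$ are replaced by multiples.

This paper concerns speeds of size $O(n)$. Tao \cite{Ta} proved \eqref{LRC} for $\max V\leqslant 1.2n$ and proposed $2n$ as a target. Using coprime matchings, Bohman and Peng \cite{BP} reached $2n-\exp(C(\log\log n)^2)$, and Pomerance \cite{Po} reached $2n-C(\log n)^2$. Very recently Peng went past $2n$ (see also \cite{Pre}).

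\begin{Theorem}[\cite{Pe}]\label{Peng}
There are absolute constants $\varepsilon>0$ and $n_0$ such that \eqref{LRC} holds whenever $n\geqslant n_0$ and $\max V\leqslant(2+\varepsilon)n$. Every tight set in this range is obtained from $[n]$ by doubling some of its elements.
\end{Theorem}

In all of these ranges there are primes near $2n$ which are not speeds. We show that, up to $3n$, one such prime is all that is needed. Here $\varphi$ is Euler's function.

\begin{Theorem}[Main Theorem]\label{Main}
For every $K<3$ there are $\varepsilon>0$ and $N_0$ with the following property. Let $N\geqslant N_0$ be an integer, and let $V$ be a set of integers in $[1,KN]$ with $|V|\leqslant N$ and $\kappa(V)<1/N$. Suppose that there is an integer $q\notin V$ with
\[
|q-2N|\leqslant\varepsilon N,\qquad \varphi(q)\geqslant(1-\varepsilon)q.
\]
Then either $V=2\cdot[N]$, or $V=([N]\setminus M)\cup 2\cdot M$ for some $M\subset(0.95N,N]$. In particular $|V|=N$.
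\end{Theorem}

Taking $N=n+1$, and then $N=n$, gives the following.

\begin{Corollary}\label{Cor}
For every $K<3$ there is $\varepsilon>0$ such that the following holds for large $n$. If $V$ is a set of $n$ speeds, all at most $Kn$, and some prime in $[(2-\varepsilon)n,(2+\varepsilon)n]$ is not a speed, then \eqref{LRC} holds. If moreover $\kappa(V)<1/n$, then $V$ is obtained from $[n]$ by doubling some of its elements.
\end{Corollary}

By the prime number theorem this contains Theorem \ref{Peng}. We have not been able to remove the hypothesis on the missing prime, so the conjecture for \emph{all} sets of speeds below $3n$ remains open. Without that hypothesis we have the following result, in which $N$ need not be large.

\begin{Theorem}\label{Explicit}
Let $N$ be an integer and $q$ a prime with $2N<q\leqslant 9N/4$. Let $V\subset[q-1]$ satisfy $\kappa(V)<1/N$. Then
\begin{equation}\label{exact}
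|V|\geqslant N-\#\{r \text{ even}: 0<r<q-2N,\ r\notin V\}.
\end{equation}
Moreover $|V|\geqslant (5N-q)/3-O(\log N)$.
\end{Theorem}

Thus, with $N=n+1$, the conjecture holds for every set of $n$ speeds below such a $q$ which contains the even numbers below $q-2n-2$. The second inequality shows that, for fixed $2<K\leqslant 27/11$, every set of $n$ speeds up to $Kn$ satisfies
\begin{equation}\label{approx}
\kappa(V)\geqslant\Big(\frac{5}{3+K}-o(1)\Big)\frac1n .
\end{equation}
Indeed, take $q$ to be the least prime above $Kn$, and $N=\lceil(\frac{3+K}{5}+\eta)n\rceil$ with $\eta>0$ small. Simple counting modulo $q$ gives only the constant $2/K$. At $K=2.4$, for instance, \eqref{approx} replaces $0.833\ldots$ by $0.925\ldots$.

The device of pairing $r$ with $m-r$, for a modulus $m\leqslant 2N$, is from \cite{BP}. Denominators just above $2N$, and a stability step, already appear in \cite{Pre}. What takes us to $3n$ is an amplification argument, which turns one usable modulus into many.

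\section{Proof of Theorem \ref{Main}}

We outline the argument first. Times close to fractions with denominator $q$ force about $N$ speeds into prescribed residue classes modulo $q$. Since $|V|\leqslant N$, almost no speeds are left over. From this we deduce that many other integers near $2N$ are missing from $V$, and each of them can serve as a modulus in its turn. Comparing three moduli in arithmetic progression shows that $V$ is locally periodic. Comparing moduli of slightly different sizes then shows that $V$ is close to $[N]$ or to $2\cdot[N]$. A short count makes this approximate description exact.

We start with two general lemmas.

\begin{Lemma}\label{lattice}
Suppose that $\kappa(V)<1/N$.
\begin{enumerate}[(i)]
\item Every positive integer $r\leqslant N$ has a multiple in $V$.
\item If $m\leqslant 2N$ and $\gcd(r,m)=1$, then some $v\in V$ is congruent to $0$, $r$ or $-r$ modulo $m$.
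\item Let $a,b$ be coprime positive integers, and let $x,y\geqslant0$ be reals with $ay+bx=N$ and $x+y\geqslant1$. Then $ia+jb\in V$ for some integers $i,j\geqslant0$ with $|ix-jy|<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $t$ there is $v\in V$ with $\Vert tv\Vert<1/N$. For (i) take $t=1/r$. For (ii) take $t=\bar r/m$, where $r\bar r\equiv1\pmod m$.

For (iii), choose integers $k,l$ with $al-bk=1$, and put $t=(k+x/N)/a$. Then $ta=k+x/N$ and $tb=l-y/N$. Suppose that $|tv-s|<1/N$ with $v\in V$ and $s\in\mathbb{Z}$, and write $(v,s)=i(a,k)+j(b,l)$ with $i,j\in\mathbb{Z}$. Then $|ix-jy|<1$. As $x+y\geqslant1$, the integers $i,j$ cannot have opposite signs. As $v>0$, both are non-negative.
\end{proof}

Increasing $K$ only strengthens the theorem, so we assume that $2.85\leqslant K<3$. Put
\[
\theta:=K/3\geqslant0.95,\qquad \rho:=1-\theta\leqslant 0.05.
\]

\begin{Lemma}\label{double}
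Suppose that $V\subset[1,KN]$ and $\kappa(V)<1/N$. If $1\leqslant r\leqslant\rho N$, or if $\theta N<r\leqslant N$, then $r\in V$ or $2r\in V$.
\end{Lemma}

\begin{proof}
In the second range $3r>KN$, and we use Lemma \ref{lattice}(i). In the first range choose $b\in(KN,KN+r]$ coprime to $r$, so that $b+2r\leqslant3N$. Apply Lemma \ref{lattice}(iii) with $a=r$, $y=2/3$ and $x=(N-2r/3)/b\geqslant1/3$. Necessarily $j=0$, and then $i\leqslant2$.
\end{proof}

Suppose now that Theorem \ref{Main} fails for $K$. Then there is a sequence of counterexamples $(N,V,q)$ with $N\to\infty$, $q/N\to2$ and $\varphi(q)/q\to1$. We work along this sequence, passing to subsequences when convenient. Quantities may depend on $N$ unless they are said to be fixed, and \emph{almost all} means all but $o(N)$. Write $f$ for the indicator function of $V$.

Call $m$ \emph{rough} if $\varphi(m)/m\to1$. Call $m$ \emph{good} if it is rough, $m/N\to2$ and $m\notin V$. Thus $q$ is good. For large $N$, a good $m$ is odd and has no multiple in $V$.

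\begin{Lemma}\label{economy}
Let $m$ be good, and let $g(r)$ be the number of speeds congruent to $r$ modulo $m$. For almost all residues $r$ the following hold.
\begin{enumerate}[(a)]
\item $g(r)\leqslant1$.
\item If $g(2r)\geqslant1$ and $g(-2r)\geqslant1$, then $g(r)=g(-r)=0$.
\item If $m\leqslant2N$, then $g(r)+g(-r)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U$ be the set of units $r$ modulo $m$ with $g(r)=g(-r)=0$. Let $U'$ be the set of $r\in U$ for which both $g(2r)$ and $g(-2r)$ are positive. We claim that $|U\setminus U'|=o(N)$.

If $m\leqslant2N$, then $U$ is empty by Lemma \ref{lattice}(ii). Otherwise write $m=(2+\gamma)N$, with $\gamma=o(1)$. Take $r\in U$ and $\sigma=\pm1$, and consider the time
\[
t=\frac{\bar r}{m}+\frac{\sigma}{4mN}.
\]
Some speed $v$ has $\Vert tv\Vert<1/N$. This means that, for some integer $j$,
\[
v\equiv jr\pmod m,\qquad \Big|j+\frac{\sigma v}{4N}\Big|<2+\gamma .
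\]
Since $v<3N$ we have $|j|\leqslant2$. The values $j=0,\pm1$ are excluded, and $j=2\sigma$ forces $v<4\gamma N$. So, apart from at most $8\gamma N$ values of $r$, we have $j=-2\sigma$ for both choices of $\sigma$. This proves the claim.

Define $\ell(r)$ to be $0$ on $U$ and on the non-units, $2$ on $2\cdot U'$, and $1$ elsewhere. Then $g(r)+g(-r)\geqslant\ell(r)$ for every $r$, while
\[
\sum_r\big(g(r)+g(-r)\big)=2|V|\leqslant2N,\qquad \sum_r\ell(r)=\varphi(m)-|U|+|U'|=2N+o(N).
\]
Hence $g(r)+g(-r)=\ell(r)$ for almost all $r$. Equality at $r$ gives (a) and (c). Equality at $2r$ gives (b).
\end{proof}

The next lemma shows that the speeds avoid a long stretch just above a good modulus.

\begin{Lemma}\label{above}
Let $m$ be good. Then $m+x\notin V$ for almost all even $x\in[1,\rho N]$. If $m\leqslant2N$, this holds for almost all $x\in[1,\rho N]$.
\end{Lemma}

\begin{proof}
Discard those $x$ with $x<m-2N$ or $\gcd(x,m)>1$, and those for which Lemma \ref{economy} fails at the residue $x$ or $x/2$. Suppose that $m+x\in V$ for one of the remaining $x$. By (a) we have $x\notin V$, so $2x\in V$ by Lemma \ref{double}.

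Next, $m-x\notin V$. If $m\leqslant2N$, this follows from (c). If $x$ is even, then $x/2\in V$ by Lemma \ref{double}, and it follows from (b) at $x/2$.

Now apply Lemma \ref{lattice}(ii) with modulus $m-x$ and residue $x$. Since $2m-3x>KN$, one of $x$, $m-2x$, $m-x$, $m$ is a speed. It can only be $m-2x$. Then (b) gives $g(x)=0$, which contradicts $m+x\in V$.
\end{proof}

To select rough numbers we need an averaging fact. By van der Waerden's theorem, fix $W$ such that every $3$-colouring of $W$ consecutive integers has a monochromatic $3$-term progression. For fixed $z\geqslant W$ put
\[
L:=2(W!)^2,\qquad D:=L\prod_{p\leqslant z}p .
\]
Let $m$ run through a reduced residue class modulo $D$, $2D$ or $4D$, inside a subinterval of $[1,3N]$ of length $\gg N$. The mean of $\sum_{p\mid m}1/p$ is at most $\sum_{p>z}p^{-2}+o(1)\leqslant1/z+o(1)$. Since $1-\varphi(m)/m\leqslant\sum_{p\mid m}1/p$, Markov's inequality gives
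\begin{equation}\label{rough}
\varphi(m)\geqslant(1-z^{-1/2})m\quad\text{for all but a proportion $z^{-1/2}+o(1)$ of these $m$.}
\end{equation}
We can now move downwards from good moduli.

\begin{Lemma}\label{below}
Let $m_1,\dots,m_k$ be good, with $k$ fixed, and fix $0<\gamma\leqslant\rho/4$. There is a multiple $r\in[\gamma N,2\gamma N]$ of $L$ such that, for each $i$, the numbers
\[
m_i-r,\qquad m_i-2r,\qquad m_i-4r
\]
are rough and at most $2N$, and at least one of them is not a speed. The same holds if $\gamma\to0$ sufficiently slowly, in which case each of these non-speeds is good.
\end{Lemma}

\begin{proof}
Fix $z$ large in terms of $k$, and let $r$ run through the multiples of $D$ in $[\gamma N,2\gamma N]$. For large $N$ each $m_i$ is coprime to $D$. By \eqref{rough}, for a positive proportion of these $r$ all $3k$ numbers $m=m_i-jr$, $j\in\{1,2,4\}$, satisfy $\varphi(m)\geqslant(1-z^{-1/2})m$. Choose such an $r$ for which Lemma \ref{economy}(b) holds at $r$ and at $2r$, for every $m_i$.

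By Lemma \ref{double} we have $2s\in V$ for some $s\in\{r,2r\}$. If $m_i-2s\in V$, then (b) shows that $m_i-s\notin V$. So one of the three numbers is not a speed. All of this holds for large $N$ when $z$ and $\gamma$ are fixed, so we may let $z\to\infty$, and if desired $\gamma\to0$, sufficiently slowly.
\end{proof}

These lemmas combine to give the approximate structure of $V$.

\begin{Proposition}\label{stability}
Along a subsequence, $V$ differs from either $[N]$ or $2\cdot[N]$ in $o(N)$ elements.
\end{Proposition}

\begin{proof}
\emph{Step 1: good moduli in progressions.} Let $u$ be a unit modulo $L$, and let $t=o(N)$ be a non-negative multiple of $W!$. We claim that there is $m\equiv u\pmod L$ such that $m+it$ is good for all $0\leqslant i<W$.

Fix a large $z$ and $0<\eta<\rho/2$. Choose a class modulo $D$, congruent to $u$ modulo $L$, on which every $m+it$ is coprime to $D$. This is possible because the primes $p\leqslant W$ divide $t$, while for larger primes only $W$ classes are forbidden. Let $m$ run through this class in $(q,q+\eta N]$. The numbers $m+it$ are odd. So Lemma \ref{above}, applied to $q$, shows that only $o(N)$ values of $m$ have some $m+it\in V$. By \eqref{rough}, for some remaining $m$ we have $\varphi(m+it)\geqslant(1-z^{-1/2})(m+it)$ for all $i$. Letting $z\to\infty$ and $\eta\to0$ slowly proves the claim.

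\medskip
\emph{Step 2: local periodicity.} We show that
\begin{equation}\label{period}
\sum_{x\in\mathbb{Z}}|f(x+H)-f(x)|=o(N)\qquad\text{whenever $L\mid H$ and $H=o(N)$.}
\end{equation}
We may assume that $H>0$. Write $H=2\,W!\,t$, so that $W!\mid t$. Apply Lemma \ref{below}, with $\gamma\to0$, to the $W$ good numbers from Step 1. Colour $i$ by a value $j\in\{1,2,4\}$ for which $m+it-jr\notin V$. A monochromatic progression provides three good numbers not exceeding $2N$, which we rename $m$, $m-h$, $m-2h$. Here $h=dt$ with $1\leqslant d<W$.

For any good $m\leqslant2N$, Lemma \ref{economy}(c) and the inequality $2m-N>KN$ give
\begin{equation}\label{three}
f(x)+f(m-x)+f(m+x)=1\qquad\text{for almost all }x\in[N].
\end{equation}
Put $B(x)=f(m-x)$ and $C(x)=f(m+x)$. Using \eqref{three} for our three moduli, we have for almost all $x\in[N]$
\[
B(x)+C(x)=B(x+h)+C(x-h)=B(x+2h)+C(x-2h).
\]
The first equality says that $\Delta(x):=B(x+h)-B(x)$ equals $C(x)-C(x-h)$. The second then says that $\Delta(x+h)=\Delta(x-h)$. Therefore
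\[
B(x+4h)-B(x+2h)=B(x+2h)-B(x)
\]
for almost all $x\in[N]$. Since $B$ takes only the values $0$ and $1$, both sides vanish. It follows that $B$, then $C$, and then by \eqref{three} also $f$, are unchanged by the shift $2h$ at almost all points of $[N]$. These three functions describe $f$ on almost all of $[3N]$. Finally, $H$ is a bounded multiple of $2h$, so \eqref{period} follows.

\medskip
\emph{Step 3: a limit.} For $1\leqslant c\leqslant L$ consider the functions
\[
\xi\mapsto f\big(c+L\lfloor\xi N/L\rfloor\big)
\]
on $\mathbb{R}$. They are uniformly bounded, with uniformly bounded support, and by \eqref{period} they are equicontinuous under translation in $L^1$. By the Kolmogorov--Riesz theorem they converge in $L^1$, along a subsequence, to functions $w_c$ with values in $\{0,1\}$ and support in $[0,K]$. We read the index $c$ modulo $L$. Statements about $w_c$ are meant almost everywhere.

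Fix a unit $u$ modulo $L$. Step 1 with $t=0$, followed by Lemma \ref{below}, gives a good $m\leqslant2N$ with $m\equiv u\pmod L$. So \eqref{three} and Lemma \ref{above} give, for every $c$,
\begin{gather}
w_c(\xi)+w_{u-c}(2-\xi)+w_{u+c}(2+\xi)=1\qquad(0<\xi<1),\label{eq}\\
w_c(\xi)=0\qquad(2<\xi<2+\rho).\label{zero}
\end{gather}

Now use Lemma \ref{below} with a small fixed $\gamma$. This gives a rough $m\notin V$ with $m\equiv u\pmod L$ and, along a subsequence, $m/N\to2-\delta$ for some $\delta\in[\gamma,8\gamma]$. We still have $2m-N>KN$. Lemma \ref{lattice}(ii) therefore shows that, for every $c$,
\begin{equation}\label{ineq}
w_c(\xi)+w_{u-c}(2-\delta-\xi)+w_{u+c}(2-\delta+\xi)\geqslant1\qquad(0<\xi<1).
\end{equation}
This holds for arbitrarily small values of $\delta>0$.

\medskip
\emph{Step 4: identifying the limit.} Put $P(\xi)=w_{u-c}(2-\xi)$ and $R(\xi)=w_{u+c}(2+\xi)$. Subtracting \eqref{eq} from \eqref{ineq} gives
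\[
P(\xi+\delta)-P(\xi)\geqslant R(\xi)-R(\xi-\delta)\qquad(0<\xi<1).
\]
Dividing by $\delta$ and letting $\delta\to0$, we find that $P-R$ has non-negative distributional derivative on $(0,1)$. So it is non-decreasing there. By \eqref{zero} it is non-negative near $0$, and hence throughout $(0,1)$. But $P$ and $R$ take values in $\{0,1\}$, and $P+R\leqslant1$ by \eqref{eq}. Thus $R=0$ on $(0,1)$.

We conclude that every $w_c$ vanishes on $(2,3)$, is non-increasing on $(0,1)$, and satisfies
\[
w_c(\xi)=1-w_{u-c}(2-\xi)\qquad(0<\xi<1)
\]
for every unit $u$. Each even class modulo $L$ is a difference of two units, so $w_c$ depends only on the parity of $c$. Hence there are $\alpha,\beta\in[0,1]$ with
\[
w_{\mathrm{even}}=\mathbf{1}_{(0,\alpha)\cup(1,2-\beta)},\qquad
w_{\mathrm{odd}}=\mathbf{1}_{(0,\beta)\cup(1,2-\alpha)}.
\]
Taking $\xi\in(1-\delta,1)$ in \eqref{ineq}, with $\delta$ small, shows that $\max(\alpha,\beta)=1$.

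If $\alpha=\beta=1$, then $V$ is close to $[N]$. Otherwise almost all integers of one parity are missing from $V$ in some interval $((1-\eta)N,N]$, with $0<\eta<\rho$ fixed. Their doubles are speeds by Lemma \ref{double}, so $w_{\mathrm{even}}=1$ on $(2-2\eta,2)$. Then $\beta=0$ and $\alpha=1$, and $V$ is close to $2\cdot[N]$.
\end{proof}

It remains to remove the error term.

\begin{proof}[Proof of Theorem \ref{Main}]
We use the following observation twice. Let $S\subset[2N]$ and $T$ be sets with $|T|\leqslant|S|=o(N)$, and suppose that
\begin{equation}\label{force}
|T|\gg N\varphi(r)/r\qquad\text{uniformly for }r\in S.
\end{equation}
Then $S$ and $T$ are empty for large $N$. Indeed, otherwise let $\tau=\max_{r\in S}\varphi(r)/r$, which is $o(1)$ by \eqref{force}. The standard bound $\sum_{r\leqslant2N}(r/\varphi(r))^2\ll N$ gives $\tau N\ll|T|\leqslant|S|\ll\tau^2N$, which is absurd.

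To verify \eqref{force}, note that for $r\leqslant2N$ an interval of length $\gg N$ contains $\gg N\varphi(r)/r$ integers coprime to $2r$, since the error in inclusion--exclusion is $N^{o(1)}$. Also, suppose that $r\notin V$, that $r\leqslant1.5N<m\leqslant2N$, and that $\gcd(r,m)=1$. Then by Lemma \ref{lattice}(ii) one of
\begin{equation}\label{four}
m-r,\qquad m,\qquad m+r,\qquad 2m-r
\end{equation}
is a speed. For given $r$, each speed arises in this way from at most four values of $m$.

\medskip
Suppose first that $V$ is close to $2\cdot[N]$. Put $S=(2\cdot[N])\setminus V$ and $T=V\setminus(2\cdot[N])$, so that $|T|\leqslant|S|=o(N)$. Let $r\in S$. If $r\leqslant1.5N$, take $m\in(1.75N,2N]$ coprime to $2r$. Each number in \eqref{four} is odd or exceeds $2N$, so one of them lies in $T$. If $r>1.5N$, then $r$ has no multiple in $V$, and Lemma \ref{lattice}(ii) with modulus $r$ gives at least $\varphi(r)/2$ odd speeds. So \eqref{force} holds, and $V=2\cdot[N]$.

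Suppose instead that $V$ is close to $[N]$. Split $[N]\setminus V$ into the set $M$ of its elements above $\theta N$ and the set $S$ of the others. By Lemma \ref{double} we have $2\cdot M\subset V$, and this set consists of even numbers in $(1.9N,2N]$. Put $T=V\setminus([N]\cup2\cdot M)$, so that $|T|\leqslant|S|=o(N)$. Given $r\in S$, take $m$ coprime to $2r$ in the range
\[
1.5N<m\leqslant1.6N\quad\text{if }r\leqslant N/4,\qquad\quad
(1+\theta)N<m\leqslant2N\quad\text{if }r>N/4 .
\]
Each number in \eqref{four} exceeds $N$. Each is also odd, or at most $1.85N$, or greater than $2N$. So one of them lies in $T$, and \eqref{force} holds. Hence $V=([N]\setminus M)\cup2\cdot M$.

In both cases $V$ has the stated form, contrary to our choice of sequence.
\end{proof}

\section{Proof of Theorem \ref{Explicit}}

The proof is an exact version of the count in Lemma \ref{economy}. Put $e=q-2N$, an odd number not exceeding $N/4$.

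\begin{Lemma}\label{triples}
Under the hypotheses of Theorem \ref{Explicit}, the set $V$ meets
\begin{enumerate}[(a)]
\item $\{r,2r,q-r\}$ for $1\leqslant r\leqslant N$;
\item $\{r,q-2r,q-r\}$ for $e\leqslant r<q/2$;
\item $\{r,2r\}$ for $1\leqslant r<e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Recall that all speeds are less than $q$.

(a) If $r>q/3$, use Lemma \ref{lattice}(i). If $r<q/3$, apply Lemma \ref{lattice}(iii) with $a=r$, $b=q-r$, $y=2/3$ and $x=(N-2r/3)/b$. Here $x\geqslant1/3$, because $q+r<4q/3\leqslant3N$. If $j\geqslant1$, the resulting speed must be $q-r$. If $j=0$, then $i\leqslant2$.

(b) If $r<q/3$, apply Lemma \ref{lattice}(ii) with modulus $q-r\leqslant2N$ and residue $r$, noting that $2q-3r>q$. If $r>q/3$, apply Lemma \ref{lattice}(iii) with $a=r$, $b=q-2r$, $x=1/2$ and $y=(N-b/2)/r$. Here $y\geqslant3/4$, because $r>2N/3>2e$. If $i\geqslant2$, then $|ix-jy|<1$ forces $j\geqslant1$, and so $ia+jb\geqslant q$, which is impossible. Hence $i\leqslant1$, and then $j\leqslant1$.

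(c) Apply Lemma \ref{lattice}(iii) with $a=r$, $b=q$, $y=2/3$ and $x=(N-2r/3)/q\geqslant1/3$. Then $j=0$ and $i\leqslant2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Explicit}]
Split $[q-1]$ into the pairs $\{r,q-r\}$ with $1\leqslant r<q/2$. Call a pair \emph{empty} or \emph{full} if it contains no speeds or two speeds respectively. Then
\begin{equation}\label{count}
|V|=N+\frac{e-1}{2}+\#\{\text{full pairs}\}-\#\{\text{empty pairs}\}.
\end{equation}

Suppose that the pair with index $r$ is empty. If $e\leqslant r\leqslant N$, then $\{2r,q-2r\}$ is full by Lemma \ref{triples}(a) and (b). Different $r$ give different pairs, since each pair has exactly one even member. So the full pairs compensate for all these empty pairs.

If $N<r<q/2$, then $q-2r$ is an odd number below $e$, and it is a speed by Lemma \ref{triples}(b). If $r<e$ is odd, then $r$ is an odd number below $e$ which is not a speed. These two cases together therefore account for at most $(e-1)/2$ empty pairs. In every remaining empty pair $r$ is even, less than $e$, and not a speed. Now \eqref{count} gives \eqref{exact}.

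Finally, consider the sets $\{r,2r\}$ with $2r<e$, where $2$ divides $r$ to an odd power. They are disjoint, they consist of even numbers, and there are $e/6+O(\log N)$ of them. Each contains a speed by Lemma \ref{triples}(c). So at most $e/3+O(\log N)$ even numbers below $e$ are missing from $V$, and
\[
|V|\geqslant N-\frac e3-O(\log N)=\frac{5N-q}{3}-O(\log N).\qedhere
\]
\end{proof}

\end{document}
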